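# A short proof that claw-free graphs have proper conflict-free colorings with Δ+3 colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez et al. proved that every claw-free graph of maximum degree $\Delta$ has a proper conflict-free coloring with $\Delta+6$ colors and, by a separate argument, that $\Delta+4$ colors suffice for quasi-line graphs. We give a short proof, with a single lemma, that $\Delta+4$ colors suffice for every claw-free graph. This contains both theorems. A small addition gives $\Delta+3$, which the 5-cycle attains. Both proofs work for list coloring, with $\Delta$ replaced by the degree of each vertex.

## 1. Introduction

Graphs are finite and simple. A graph is *claw-free* if no vertex has three pairwise non-adjacent neighbors. It is *quasi-line* if every neighborhood is the union of two cliques. Every quasi-line graph is claw-free.

A proper coloring is *conflict-free* if every non-isolated vertex has a color that appears exactly once among its neighbors. The least number of colors in such a coloring of $G$ is denoted $\chi_{\rm pcf}(G)$. This parameter was introduced by Fabrici, Lužar, Rindošová and Soták [4].

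### Previous results

Caro, Petruševski and Škrekovski [1] conjectured that $\chi_{\rm pcf}(G)\le\Delta+1$ for connected graphs of maximum degree $\Delta\ge3$. For general graphs, Liu and Reed [8] proved the bound $(1+o(1))\Delta$, and Chuet, Dai, Ouyang and Pirot [2] improved it to $\Delta+O(\log\Delta)$.

For claw-free graphs, the bound $2\Delta+1$ was proved in [1], and $\lfloor 3\Delta/2\rfloor+2$ follows from work of Dai, Ouyang and Pirot [3] on odd colorings. The best previous result is the following.

**Theorem A** (Jiménez, Knauer, Lintzmayer, Matamala, Peña, Quiroz, Sambinelli, Wakabayashi, Yu and Zamora [5]). *If $G$ is claw-free, then $\chi_{\rm pcf}(G)\le\Delta(G)+6$. If $G$ is quasi-line, then $\chi_{\rm pcf}(G)\le\Delta(G)+4$.*

I know of no proof other than the one in [5]. It uses six lemmas for the claw-free bound, and two more lemmas and a second main argument for the quasi-line bound.

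Kashima, Škrekovski and Xu [6] conjectured that there is a constant $k$ such that every graph has a proper conflict-free coloring from any lists of sizes $d(x)+k$. They proved this with $k=3$ for graphs of maximum degree at most 4 [6] and for graphs of maximum average degree less than $10/3$ [7].

### New results

The main contribution is the short proof, in Section 2, of the following strengthening of both parts of Theorem A.

**Theorem 1.** *Let $G$ be claw-free, and give each vertex $x$ a list $L(x)$ of at least $d(x)+4$ colors. Then $G$ has a proper conflict-free coloring from these lists. In particular, $\chi_{\rm pcf}(G)\le\Delta(G)+4$.*

Section 3, which is not needed for Theorem A, saves one more color.

**Theorem 2.** *In Theorem 1, lists of size $d(x)+3$ suffice. In particular, $\chi_{\rm pcf}(G)\le\Delta(G)+3$ for every claw-free graph $G$.*

The constant 3 is optimal, because a proper conflict-free coloring of $C_5$ must give all five vertices different colors. Thus the conjecture of [6] holds for claw-free graphs with the best possible constant. The bound $\Delta+1$ conjectured for $\Delta\ge3$ is not proved here.

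### Relation to the earlier proof

No result of [5], or of any other paper, is used. Three ideas do come from [5]:

- recolor single vertices to reduce the number of vertices that violate the conflict-free condition;
- use the fact that a vertex close to violating it sees few colors;
- move a violation at $v$ into a clique $N(u)\setminus N[v]$.

Two new observations shorten the argument. First, any one vertex obstructs at most one recoloring in the *entire* neighborhood of a violating vertex. This reduces the key count to $2|X|>|X|$. Second, a vertex that has just been repaired supplies the hypothesis needed to repair its neighbors, so a clique can be repaired one vertex at a time. As a result, we do not need the auxiliary digraphs of [5], its search for two different recolorable neighbors, its estimate for vertices with up to four unique colors, or its separate treatment of quasi-line graphs.

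## 2. Proof of Theorem 1

We may assume that $G$ has no isolated vertices. A *coloring* means a proper coloring from the lists; the greedy algorithm produces one. Since $G$ is claw-free:

- each color appears at most twice in each neighborhood;
- $N(x)\setminus N[v]$ is a clique whenever $x$ and $v$ are adjacent.

Given a coloring $c$, let $U(w)$ be the set of colors appearing exactly once in $N(w)$. Equivalently, these are the colors appearing an odd number of times there. Call $w$ *bad* if $U(w)=\emptyset$, and *good* otherwise. We want a coloring with no bad vertex.

A *move* $(x,\alpha)$ *at* $x$ recolors $x$ with a color $\alpha\in L(x)\setminus c(N[x])$. Every move can be undone by a move. The move $(x,\alpha)$ replaces $U(w)$ by the symmetric difference $U(w)\mathbin{\triangle}\{c(x),\alpha\}$ for each $w\in N(x)$, and changes no other set $U(w)$. In particular, it makes every bad neighbor of $x$ good.

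A vertex *blocks* a move if the move would turn it from good to bad. Thus

$$
w\text{ blocks }(x,\alpha)\iff w\in N(x)\ \text{ and }\ U(w)=\{c(x),\alpha\}. \tag{1}
$$

A move is *safe* if no vertex blocks it. A vertex is *fragile* if it is bad or blocks some move. If $x$ is fragile and $v$ is any neighbor of $x$, then

$$
|c(N[x])|\le \frac{d(x)}2+2
\qquad\text{and}\qquad
|N(x)\setminus N[v]|\le \frac{d(x)}2. \tag{2}
$$

The first inequality holds because $|U(x)|\le2$. For the second, note that $x$ is bad in some coloring. That coloring uses only $d(x)/2$ colors on $N(x)$, and $N(x)\setminus N[v]$ is a clique.

**Lemma 3.** *If a bad vertex $v$ has a fragile neighbor, then there is a safe move at some neighbor of $v$.*

*Proof.* We first show:

$$
\text{each vertex blocks at most one move }(x,\alpha)\text{ with }x\in N(v). \tag{3}
$$

For any such move, $\alpha\notin c(N(v))$. Otherwise, since $v$ is bad, it would have two neighbors colored $\alpha$, and together with $x$ these would be three pairwise non-adjacent neighbors of $v$. Now suppose that $w$ blocks the move. By (1), $\alpha$ is the only color of $U(w)$ outside $c(N(v))$, and $x$ is the only neighbor of $w$ having the other color of $U(w)$. So $w$ determines the move, which proves (3).

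Let $X\neq\emptyset$ be the set of fragile neighbors of $v$, and let $x\in X$. By (2), there are at least $d(x)/2+2$ moves at $x$. A vertex that blocks one of them is a good fragile neighbor of $x$, so it lies in $X$ or in $N(x)\setminus N[v]$. By (2) and (3), the vertices of $N(x)\setminus N[v]$ block at most $d(x)/2$ of these moves. Hence at least two moves at $x$ have no blocker outside $X$.

Letting $x$ range over $X$ gives at least $2|X|$ moves with no blocker outside $X$. By (3), the vertices of $X$ block at most $|X|$ of them, so one of them is safe. ∎

*Proof of Theorem 1.* Choose a coloring whose set $B$ of bad vertices is as small as possible, and suppose that $v\in B$. By minimality, no move at a neighbor of $v$ is safe. By Lemma 3, $v$ has no fragile neighbor.

Take a neighbor $u$ of $v$ and two different moves $(u,\alpha)$ and $(u,\beta)$. Both are blocked. Their blockers are good and fragile, so they all lie in the clique $K=N(u)\setminus N[v]$. Let $z\in K$ block $(u,\beta)$.

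Make the move $(u,\alpha)$. Now $v$ is good. Also $U(z)=\{\alpha,\beta\}$, so $z$ still blocks the move $(u,\beta)$. The new coloring therefore satisfies:

> (∗) Every bad vertex lies in $(B\setminus\{v\})\cup K$, and $K$ contains a good fragile vertex.

Suppose that a coloring satisfies (∗) and has a bad vertex $w\in K$. Since $K$ is a clique, $w$ has a fragile neighbor. By Lemma 3, we can make a safe move at a neighbor of $w$. This creates no bad vertex and makes $w$ good. Moreover, $w$ is still fragile, because undoing the move would make it bad. So (∗) still holds, and $K$ has fewer bad vertices.

Repeat this until $K$ has no bad vertex. All bad vertices then lie in $B\setminus\{v\}$, contradicting the minimality of $B$. ∎

## 3. The optimal constant

Now assume only that $|L(x)|\ge d(x)+3$ for every $x$. Statements (1), (2) and (3) do not depend on the list sizes. Lemma 3 survives if we allow one preparatory move.

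**Lemma 4.** *If a bad vertex $v$ has a fragile neighbor, then, possibly after one safe move at $v$, there is a safe move at some neighbor of $v$.*

*Proof.* Throughout, $c$ and $U$ refer to the initial coloring, and $X$ is the set of fragile neighbors of $v$ in that coloring. With one color fewer, the count in Lemma 3 gives, for each $x\in X$, a move $(x,\alpha_x)$ with no blocker outside $X$. If one of these $|X|$ moves is safe, we are done.

Otherwise, by (3), every $y\in X$ blocks one of them, and so $c(v)\notin U(y)$ by (1). A vertex $y$ blocking a move at $v$ would lie in $X$ and have $c(v)\in U(y)$. Hence *every move at $v$ is safe*.

Fix $x\in X$ and put $\alpha=\alpha_x$. Let $x'$ be the other neighbor of $v$ colored $c(x)$. Since $|c(N[v])|=d(v)/2+1$, there are at least $d(v)/2+1$ moves $(v,\beta)$ with $\beta\ne\alpha$. After any one of them, $(x,\alpha)$ is still a move.

Suppose that $y$ blocks $(x,\alpha)$ after the move $(v,\beta)$. Then $y\in N(v)$, because no vertex outside $N(v)$ blocked $(x,\alpha)$ initially, and recoloring $v$ does not change the colors that such a vertex sees. Therefore

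$$
U(y)=\{c(x),\alpha\}\mathbin{\triangle}\{c(v),\beta\}=\{c(x),\alpha,c(v),\beta\},
$$

as these four colors are distinct. In particular, $y$ determines $\beta$. Also, $y$ is adjacent to $x$ and sees the color $c(x)$ only once, so $y\in N(v)\setminus N[x']$.

By (2), applied to the fragile vertex $v$, this set has at most $d(v)/2$ vertices. So at most $d(v)/2$ choices of $\beta$ leave $(x,\alpha)$ blocked, and some choice makes it safe. ∎

*Proof of Theorem 2.* Repeat the proof of Theorem 1 with Lemma 4 in place of Lemma 3. That proof needs only two facts:

1. Every vertex has at least two moves. This still holds with lists of size $d(x)+3$.
2. A bad vertex with a fragile neighbor can be made good and fragile without creating a bad vertex. Lemma 4 gives this: its moves are safe, the last one makes the vertex good, and undoing the last one would make it bad again. ∎

**Remarks.** The proofs give a polynomial-time algorithm, since they reduce the number of bad vertices of any coloring that has one, using $O(\Delta)$ moves. Also, claw-free graphs satisfy $\Delta(G)\le2(\chi(G)-1)$, because each color appears at most twice in a neighborhood. So Theorem 2 gives $\chi_{\rm pcf}(G)\le2\chi(G)+1$. This improves the bounds $2\chi(G)+6$ for claw-free graphs and $2\chi(G)+2$ for quasi-line graphs stated in [5].
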